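# The common basis complex of a local ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rognes conjectured that the common basis complex $\mathrm{CB}_n(R)$ of a local ring is $(2n-4)$-connected. Miller, Patzt and Wilson proved this for fields. We prove it rationally, in every rank, for every Artinian local ring. We prove it integrally for every local ring whose residue field is infinite or large in terms of $n$, and for every local ring when $n=3$. For small residue fields, we replace general position by a spectral estimate in rank three.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a commutative local ring. The vertices of $\mathrm{CB}_n(R)$ are the proper nonzero summands of $R^n$. A set of them is a simplex if each is spanned by a subset of one common basis. Rognes [Rog] identified the $n$th layer of the rank filtration of $K(R)$ with $(\Sigma^\infty\Sigma\,\mathrm{CB}_n(R))_{h\mathrm{GL}_n(R)}$. He conjectured that $\mathrm{CB}_n$ is $(2n-4)$-connected for local rings and for Euclidean domains.

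**Previous results.** Brück, Miller and Piterman [BMP] recently disproved the Euclidean case for fifteen quadratic number rings. For local rings the following was known; see the introduction of [BMP].

* The conjecture holds for $n\le2$ [Rog].
* It holds for fields. This is the main theorem of Miller–Patzt–Wilson [MPW].
* It holds for discrete valuation rings with infinite residue field, by [MPW] combined with Galatius–Kupers–Randal-Williams [GKRW].
* For other local rings with infinite residue field, it holds after taking homotopy orbits [GKRW].

For $n\ge3$, this list contains no ring with finite residue field other than a field.

**New results.**

**Theorem A.** *Let $R$ be a local ring of Krull dimension zero, for example an Artinian local ring such as $\mathbb Z/p^r$ or $\mathbb F_q[x]/(x^r)$. Then for every $n$,*
$$\widetilde H_i(\mathrm{CB}_n(R);\mathbb Q)=0\qquad\text{for } i\ne 2n-3 .$$

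**Theorem B.** *For each $n$ there is an integer $q(n)$ such that $\mathrm{CB}_n(R)$ is $(2n-4)$-connected for every local ring with $|k|\ge q(n)$. In particular, Rognes' conjecture holds for every local ring with infinite residue field.*

**Theorem C.** *For every local ring and every $n\ge3$, the complex $\mathrm{CB}_n(R)$ is $(n-1)$-connected. In particular, Rognes' conjecture holds for all local rings when $n=3$.*

Theorem B covers $\mathbb Z_{(p)}$, $\mathbb Z_p$ and all $\mathbb Z/p^r$ once $p\ge q(n)$. Its infinite residue field case is close to [GKRW] and [MPW]: it removes the PID hypothesis needed to combine them. Theorem A is the main contribution.

I do not prove the full conjecture for local rings. For $n\ge4$ and small $k$, torsion is not excluded in Theorem A, and rings of positive dimension remain open. The proof gives no explicit value of $q(n)$.

Sections 2 and 3 reduce the problem to the bar complex of the Steinberg modules. Sections 4 and 5 prove Theorems B and C. Sections 6 and 7 prove Theorem A.

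## 2. Preliminaries

Let $M$ be free of rank $n\ge 1$. A bar denotes reduction modulo $\mathfrak m$. Summands of $M$ are free, and a *line* is a summand of rank one. Summands are *independent* if their sum is direct and is a summand. Equivalently, their reductions are independent. A *frame* is a set of $n$ independent lines.

Let $\mathcal P(M)$ be the poset of sets of independent nonzero summands, where $\sigma\le\tau$ if each member of $\sigma$ lies in a member of $\tau$. Put $\mathrm{PD}(M)=\mathcal P(M)\setminus\{\emptyset,\{M\}\}$. We use two known results.

* $\mathrm{CB}_n(R)\simeq\mathrm{PD}(R^n)$, and $\mathrm{PD}(R^n)$ has dimension $2n-3$ [BPW].
* The complex of independent sets of a matroid of rank $r$ is $(r-2)$-connected [Bj]. The infinite case follows by taking unions.

### Poset complexes

Let $P$ be a poset of finite height with greatest element $\hat1$, and let $F$ be a covariant functor from $P$ to abelian groups. Define
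$$N_j(P;F)=\bigoplus_{x_0<\dots<x_j=\hat1}F(x_0),\qquad d=\sum_{i<j}(-1)^id_i,$$
where $d_i$ omits $x_i$. This construction is exact in $F$. For complexes of functors we take the total complex.

Let $\mathbb Z_{\ge x}$ be the functor that is constantly $\mathbb Z$ on $P_{\ge x}$ and zero elsewhere. Let $\delta_x$ be $\mathbb Z$ at $x$ and zero elsewhere. The following facts are standard.

1. $N(P;\mathbb Z_{\ge x})$ is acyclic for $x\ne\hat1$, and is $\mathbb Z$ in degree $0$ for $x=\hat1$.
2. $N(P;\mathbb Z)=\widetilde C_{*-1}(P\setminus\hat1)$. For $x\ne\hat1$, $N(P;\delta_x)=\widetilde C_{*-2}((x,\hat1))$.
3. For posets with least elements $\hat0$, the shuffle map $N(P;\delta_{\hat0})\otimes N(P';\delta_{\hat0})\to N(P\times P';\delta_{\hat0})$ is a quasi-isomorphism (Eilenberg–Zilber).

### Steinberg modules

Let $T(M)$ be the poset of proper nonzero summands. Put $\mathrm{St}(M)=\widetilde H_{n-2}(T(M))$ and $\mathrm{St}(0)=\mathbb Z$. Thus $\mathrm{St}(M)$ is a subgroup of the free abelian group on full flags. An ordered frame has the *apartment class*
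$$[L_1,\dots,L_n]=\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\,(L_{\pi1}\subset L_{\pi1}+L_{\pi2}\subset\cdots).$$
Signed shuffles of flags define an associative product $\mathrm{St}(W)\otimes\mathrm{St}(W')\to\mathrm{St}(W\oplus W')$, which concatenates apartment classes.

Given a nonzero functional $\bar h$ on $\bar M$, call a summand $W$ *small* if $\bar h(\bar W)=0$, and *big* otherwise. Let $T^+(M)\subset T(M)$ consist of the big summands, and put $\mathrm{St}^+(M)=\widetilde H_{n-2}(T^+(M))$.

**Lemma 2.1.** *The reduced homology of $T(M)$ and of $T^+(M)$ is concentrated in degree $n-2$. Apartment classes generate $\mathrm{St}(M)$. Those with all lines big generate $\mathrm{St}^+(M)$.*

For $T$ this is due to Scalamandre [Sca]. For $T^+$ over suitable PIDs see Xu [Xu]. The proof follows the method of [CFP].

*Proof.* Let $P$ be the poset of all nonzero summands, or of all big summands, including $M$. For $W\in P$, let $I(W)$ be the complex of independent sets of lines of $W$ that belong to $P$. It is a matroid complex of rank $\operatorname{rk}W$.

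Put $F(W)=C_*(I(W))$. In each degree, $F$ is a sum of functors $\mathbb Z_{\ge x}$, one for each independent set, with $x$ its span. By (1), $N(P;F)$ has homology only in degree $n-1$, with one generator for each frame in $I(M)$.

Let $F'=\ker(F\to\mathbb Z)$, and filter $N(P;F')$ by the rank of $x_0$. The graded pieces are $F'(W)\otimes N(P;\delta_W)$. The first factor has homology only in degree $\operatorname{rk}W-1$. By induction applied to $T(M/W)$, the second has homology only in degree $n-\operatorname{rk}W$. So $N(P;F')$ has no homology below degree $n-1$.

Hence $N(P;\mathbb Z)$ has no homology below its top degree $n-1$, and the frames generate its top homology. By naturality, the image of a frame's generator is supported on the sphere of its coordinate summands. It is therefore a multiple of the apartment class. ∎

**Lemma 2.2.** *$\mathrm{CB}_n(R)$ is simply connected for $n\ge3$.*

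*Proof.* Use the complexes $I(W)$ formed with all lines. The subcomplex $I(R^n)$ is simply connected, and every vertex of $\mathrm{CB}_n(R)$ lies in it or is adjacent to it.

Consider an edge loop $V_0,V_1,\dots$. For each $i$ choose a common frame for $V_i$ and $V_{i+1}$, and lines $a_i\subset V_i$ and $b_i\subset V_{i+1}$ from it. The edge $V_iV_{i+1}$ is homotopic, within one simplex, to the path $V_i,a_i,b_i,V_{i+1}$. The complex $I(V_i)$ is connected and lies in the star of $V_i$. So the path $b_{i-1},V_i,a_i$ is homotopic to a path in $I(V_i)$. This moves the loop into $I(R^n)$. ∎

## 3. Reduction to the bar complex

The bar complex of [MNP] is
$$B_p(M)=\bigoplus_{M=M_1\oplus\dots\oplus M_p}\mathrm{St}(M_1)\otimes\dots\otimes\mathrm{St}(M_p).$$
The sum runs over ordered decompositions into nonzero summands. The differential is the alternating sum of the products of adjacent factors. We let $B(0)$ be $\mathbb Z$ in degree $0$.

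For PIDs, [MPW] relates this complex to $\mathrm{CB}_n$. The next argument works over any local ring. It is a chain-level relative of the comparison between ordered and unordered decompositions in [PW].

**Proposition 3.1.** *Take coefficients in $\mathbb Z$ or in $\mathbb Q$, and let $d\ge1$. Suppose $H_jB(R^m)=0$ whenever $m\le n$ and $j<\min(m,d)$. Then $\widetilde H_i(\mathrm{CB}_n(R))=0$ for $i<n+\min(n,d)-3$.*

*Proof.* For an ordered decomposition $D=(M_1,\dots,M_p)$, let $S(D)$ be the poset of tuples $(V_1,\dots,V_p)$ of summands $V_i\subseteq M_i$. Taking the set of nonzero entries maps $S(D)$ to $\mathcal P(M)$. For a functor $F$ on $\mathcal P(M)$, put
$$\Phi_p(F)=\bigoplus_{D=(M_1,\dots,M_p)}N(S(D);F).$$
Merging adjacent entries makes this a double complex. Its total complex $\Phi(F)$ is exact in $F$. We compute it in two cases.

First let $F=\delta_\emptyset$. By (3) and Lemma 2.1, $N(S(D);F)$ has homology $\bigotimes\mathrm{St}(M_i)$, concentrated in degree $n$. Merging induces the product. Hence
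$$H_{n+j}\Phi(\delta_\emptyset)=H_jB(M).$$

Next let $F=\mathbb Z_{\ge\sigma}$. Its pullback to $S(D)$ is zero or of the form $\mathbb Z_{\ge x}$. By (1), only those $D$ obtained by grouping the members of $\sigma$ contribute. So $\Phi(F)$ is acyclic unless $\sigma$ spans $M$. If $\sigma$ spans $M$ and has $r$ members, we obtain the complex of ordered set partitions of $\sigma$. This is the augmented chain complex of the barycentric subdivision of $\partial\Delta^{r-1}$, shifted up by two. Its homology is $\mathbb Z$ in degree $r$.

Now resolve $\delta_\emptyset$ by
$$\mathcal R_j=\bigoplus_{\emptyset=\sigma_0<\dots<\sigma_j}\mathbb Z_{\ge\sigma_j},\qquad d=\sum_{i=1}^j(-1)^id_i.$$
This is a resolution because each interval $(\emptyset,\tau]$ with $\tau\neq\emptyset$ is a cone. Filter it by the height of $\sigma_j$. The graded pieces are $N(\sigma)\otimes\mathbb Z_{\ge\sigma}$, where $N(\sigma)=N([\emptyset,\sigma];\delta_\emptyset)$.

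Let $C(W)$ be $N(\{W\})$ shifted up by one, so that $H_iC(W)=\widetilde H_{i-3}(\mathrm{PD}(W))$. We have $[\emptyset,\sigma]=\prod_{W\in\sigma}\mathcal P(W)$. Therefore $\Phi(\mathcal R)\simeq\Phi(\delta_\emptyset)$ has a finite filtration whose associated graded is quasi-isomorphic to
$$\bigoplus_{\sigma\text{ spanning }M}\ \bigotimes_{W\in\sigma}C(W).\tag{3.1}$$
The top quotient is $C(M)$.

By induction on $n$ and the Künneth formula, every other summand has no homology below degree
$$n+\sum_{W\in\sigma}\min(\operatorname{rk}W,d)\ \ge\ n+\min(n,d).$$
By hypothesis, $\Phi(\delta_\emptyset)$ has no homology below degree $n+\min(n,d)$ either. The long exact sequence gives the same vanishing for $C(M)$. ∎

## 4. Large residue fields

Fix $\bar h\neq 0$ and a lift $h\colon M\to R$, and put $H=\ker h$. Call a summand *$H$-adapted* if it is big or contained in $H$. For such a summand $W$, let $A(W)\subseteq\mathrm{St}(W)$ be spanned by the apartment classes whose lines are all $H$-adapted.

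If $a,b,c$ are pairwise independent lines in a summand of rank two, then
$$[a,b,L_3,\dots,L_n]+[b,c,L_3,\dots,L_n]=[a,c,L_3,\dots,L_n].\tag{4.1}$$

**Lemma 4.1.** *For big $W$, the maps $z\mapsto[L]\cdot z$ give an isomorphism*
$$\bigoplus_{L\subseteq W\text{ a big line}}\mathrm{St}(W\cap H)\ \cong\ A(W).$$
*The proof of surjectivity uses only antisymmetry and (4.1).*

*Proof.* Suppose an adapted frame has two big lines $a$ and $c$. Applying (4.1) with $b=(a+c)\cap H$ reduces the number of big lines. This proves surjectivity. For injectivity, the component indexed by $L$ can be read off from the flags that begin with $L$. ∎

Let $B^H(M)\subseteq B(M)$ be the subcomplex spanned by the groups $\bigotimes A(M_i)$ with all $M_i$ adapted.

**Lemma 4.2.** *Suppose $H_jB(R^m)=0$ for all $j<m<n$. Then $H_jB^H(M)=0$ for $j<n$.*

*Proof.* Filter by the number $s\ge1$ of big parts. Cut a decomposition immediately before each big part. This gives blocks with sums $M^{(0)},\dots,M^{(s)}$, where $M^{(0)}\subseteq H$ may be zero.

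A face that preserves $s$ either merges two parts in one block, or moves the last part of a block into the next block. Faces of the second kind decrease $\sum_{i<s}\operatorname{rk}(M^{(0)}\oplus\dots\oplus M^{(i)})$. Filter by this number as well. The graded pieces are sums of complexes
$$B(M^{(0)})\otimes G(M^{(1)})\otimes\dots\otimes G(M^{(s)}).$$
Here $G(W)$ is formed from the decompositions of $W$ whose first part is big and whose other parts lie in $H$.

By Lemma 4.1, $G(W)$ is a direct sum over the big lines of $W$. Each summand is spanned by the tensors $y_0\otimes\dots\otimes y_p$ with $y_i\in\mathrm{St}(Y_i)$ and $W\cap H=\bigoplus Y_i$, where only $Y_0$ may be zero. This is a one-sided bar complex. Unless $W\cap H=0$, inserting $1\in\mathrm{St}(0)$ in front contracts it.

So homology occurs only when $M^{(1)},\dots,M^{(s)}$ are lines. By hypothesis it then lies in degree $(n-s)+s=n$. ∎

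**Proof of Theorem B.** First let $k$ be infinite. As in [GKRW], we use general position. A cycle in $B(M)$ is a finite sum of tensors of apartment classes. Choose $\bar h$ so that all the lines involved are big. The cycle then lies in $B^H(M)$. By Lemma 4.2 and induction, $H_jB(R^n)=0$ for $j<n$. Proposition 3.1, Lemma 2.2 and the Hurewicz theorem show that $\mathrm{CB}_n(R)$ is $(2n-4)$-connected.

For finite $k$ we use compactness. Give integral simplicial chains the $\ell^1$-norm, and fix $n$, $i\le2n-4$ and $s$.

*Claim.* There are $q$ and $s'$ such that, whenever $|k|\ge q$, every reduced $i$-cycle in $\mathrm{CB}_n(R)$ of norm at most $s$ bounds a chain of norm at most $s'$.

If not, there are local rings $R_j$ with $|k_j|\ge j$ and cycles $z_j$ of norm at most $s$ with no filling of norm at most $j$. A nonprincipal ultraproduct of the $R_j$ is local with infinite residue field. A simplex is specified by an invertible matrix and a family of sets of columns, and equality of two column spans is a first-order condition. By Łoś's theorem, the $z_j$ define a cycle over the ultraproduct. That cycle has a filling, of some norm $s'$. By Łoś's theorem again, infinitely many $z_j$ have a filling of norm at most $s'$. This contradiction proves the claim.

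Now construct maps $c\colon\widetilde C_i\to\widetilde C_{i+1}$ for $-1\le i\le 2n-4$ with $\partial c+c\partial=1$. Let $c(\emptyset)$ be a vertex. Suppose $c$ has norm at most $s_{i-1}$ on each $(i-1)$-simplex. For an $i$-simplex $\sigma$, the cycle $\sigma-c\partial\sigma$ has norm at most $1+(i+1)s_{i-1}$. The claim supplies a filling $c\sigma$ of norm at most some $s_i$ independent of $R$.

The claim is used finitely many times, so all steps succeed once $|k|\ge q(n)$. Lemma 2.2 and the Hurewicz theorem finish the proof. ∎

## 5. A presentation of the Steinberg module

Let $Q(M)$ be the abelian group generated by the ordered frames, subject to antisymmetry and (4.1). Presentations of this type go back to Bykovskii [Byk] over $\mathbb Z$. See [Xu] for recent work on them.

**Theorem 5.1.** *For every local ring, the map $Q(M)\to\mathrm{St}(M)$ is an isomorphism.*

*Proof.* The map is onto by Lemma 2.1. We prove injectivity by induction on $n$, the case $n=1$ being trivial. We fix $\bar h$ and let its lift $h$ vary.

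For each lift, let $Q^H\subseteq Q(M)$ be spanned by the $H$-adapted frames. By the rewriting in Lemma 4.1, $Q^H$ is a quotient of $\bigoplus_{L\text{ big}}Q(H)$. By induction and Lemma 4.1, that sum injects into $\mathrm{St}(M)$. Hence $Q^H\to\mathrm{St}(M)$ is injective.

Let $F_rQ$ be spanned by the frames with at most $r$ small lines. Call the largest small member of a full flag its *small part*; it may be zero. Let $F_r\mathrm{St}$ consist of the cycles supported on flags whose small part has rank at most $r$. Then $F_rQ$ maps into $F_r\mathrm{St}$, and both vanish for $r=-1$.

For a small summand $W$ of rank $r$, let $\pi_W$ restrict a chain to the flags with small part $W$. Such a flag is a pair consisting of a full flag of $W$ and a full flag of big summands of $M/W$. We have
$$\pi_W(F_r\mathrm{St})\subseteq\mathrm{St}(W)\otimes\mathrm{St}^+(M/W).$$
To see this, omit a member other than $W$ from such a flag. Every completion has small part $W$ or a small part of larger rank, and the latter flags have coefficient zero. So the cycle conditions restrict.

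Consider a frame whose small lines span $W$. Up to sign, $\pi_W$ sends its class to the tensor product of the class of its small lines and the class of its big lines modulo $W$. All other $\pi_{W'}$ with $\operatorname{rk}W'=r$ kill it. By Lemma 2.1, such tensors generate $\mathrm{St}(W)\otimes\mathrm{St}^+(M/W)$.

*Claim.* If $x\in Q^H$ maps into $F_r\mathrm{St}$, then $x\in F_rQ$.

For $r=-1$ this is the injectivity of $Q^H\to\mathrm{St}(M)$. In general, all small parts occurring in the image of $x$ lie in $H$. By the preceding paragraph, we can subtract a combination of $H$-adapted frames with $r$ small lines so that the image lies in $F_{r-1}\mathrm{St}$. The claim follows by induction on $r$.

Now suppose $x\in F_rQ$ maps to zero. Write $x=x'+\sum_Wx_W$, where $x'\in F_{r-1}Q$ and $x_W$ involves only frames whose small lines span the rank $r$ summand $W$. Applying $\pi_W$ shows that $x_W$ maps into $F_{r-1}\mathrm{St}$. Since $W$ is a small summand, some lift $h$ vanishes on it. For that lift $x_W\in Q^H$, so the claim gives $x_W\in F_{r-1}Q$. Thus $x\in F_{r-1}Q$. Repeating the argument gives $x=0$. ∎

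**Proof of Theorem C.** Lemma 2.1 gives $H_1B(M)=0$ for $n\ge2$.

Let $n\ge3$. Send an ordered frame to the class of $[L_1,\dots,L_i]\otimes[L_{i+1},\dots,L_n]$ in $B_2/\partial B_3$. This class does not depend on $i$. The relations of $Q(M)$ are generated by relations involving two adjacent positions, and we can choose a cut $i$ that does not separate them.

We obtain a surjection $Q(M)\to B_2/\partial B_3$. Its composite with multiplication is the isomorphism of Theorem 5.1, so $H_2B(M)=0$. Apply Proposition 3.1 with $d=3$, Lemma 2.2, and the Hurewicz theorem. ∎

## 6. Finite rings: reduction to rank three

For subspaces $V,V'$ of a finite-dimensional Hilbert space, let $\cos(V,V')$ be the maximum of $|\langle x,y\rangle|$ over vectors $x\in V$, $y\in V'$ of norm at most $1$ that are orthogonal to $V\cap V'$. We use three standard facts.

* The cosine is zero exactly when the two orthogonal projections commute.
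* $\cos(V^\perp,V'^\perp)=\cos(V,V')$.
* $|\langle x,y\rangle|\le\cos(V,V')\|x\|\|y\|$ as soon as one of $x\in V$, $y\in V'$ is orthogonal to $V\cap V'$.

The next lemma is a case of the angle method of Dymara–Januszkiewicz [DJ], Kassabov [Kas] and Grinbaum-Reizes–Oppenheim [GO]. We include a proof.

**Lemma 6.1.** *Let $W_1,\dots,W_m$ be subspaces of a finite-dimensional Hilbert space $\mathcal H$. Assume that*

* $\cos(W_1,W_2)\le1/\sqrt2$;
* $\cos(W_i,W_{i+1})\le1/2$ *for $i\ge2$;*
* $\cos(W_i,W_j)=0$ *for $|i-j|\ge2$.*

*Put $W_S=\bigcap_{i\in S}W_i$ and $W_\emptyset=\mathcal H$. Then the complex $K_j=\bigoplus_{|S|=j}W_S$, with differential the alternating sum of inclusions, is exact in positive degrees.*

*Proof.* Let $(x_i)$ be a $1$-cycle, so that $\sum x_i=0$. For $i=m,m-1,\dots,2$ in turn, subtract boundaries to make $x_i$ orthogonal to $\sum_{j<i}W_i\cap W_j$. Put $a_i=\|x_i\|$. The case $m=1$ is trivial. For $m\ge 2$,
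$$0=\Big\|\sum x_i\Big\|^2\ge\sum a_i^2-\sqrt2a_1a_2-\sum_{i=2}^{m-1}a_ia_{i+1}
=\Big(a_1-\tfrac{a_2}{\sqrt2}\Big)^2+\tfrac12\sum_{i=2}^{m-1}(a_i-a_{i+1})^2+\tfrac12a_m^2 .$$
So all $a_i$ vanish, and $H_1=0$.

The terms with $1\notin S$ form the complex of $(W_2,\dots,W_m)$. The quotient is the complex of $(W_1\cap W_2,\dots,W_1\cap W_m)$ inside $W_1$, shifted up by one. So $H_j=0$ for $j\ge2$ by induction on $m$, provided this last family satisfies the hypotheses.

Let $P_i$ be the projection onto $W_i$. Since $P_1$ commutes with $P_i$ for $i\ge3$, and $P_2$ commutes with $P_i$ for $i\ge4$, only $\lambda=\cos(W_1\cap W_2,W_1\cap W_3)$ needs checking. Note that $\lambda<1$. If $\lambda>0$, choose unit vectors $x\in W_1\cap W_2$ and $y\in W_1\cap W_3$ with $P_3x=\lambda y$ and $y-\lambda x\perp W_1\cap W_2$. Then
$$\|(1-P_2)y\|^2=\|(1-P_2)(y-\lambda x)\|^2\ge\tfrac12(1-\lambda^2).$$
The vector $x-\lambda y$ lies in $W_3^\perp$ and is orthogonal to $W_2^\perp\cap W_3^\perp$. Therefore
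$$\lambda^2\|(1-P_2)y\|^2=\|(1-P_2)(x-\lambda y)\|^2\le\tfrac14(1-\lambda^2).$$
Hence $\lambda^2\le1/2$. ∎

Now let $R$ be finite. Let $\mathcal H$ be the space of complex functions on the ordered frames of $R^n$. Let $W_{i,i+1}$ consist of the functions that are antisymmetric and satisfy (4.1) in positions $i,i+1$. Section 7 proves the following estimate.

**Theorem 6.2.** *For $n=3$ and every finite local ring, $\cos(W_{12},W_{23})\le1/2$.*

**Proof of Theorem A.** Suppose first that $R$ is finite. By Theorem 5.1, $\operatorname{Hom}(B_p(R^n),\mathbb C)$ is the term $K_{n-p}$ for the subspaces $W_{i,i+1}$. The differentials agree, up to the choice of signs.

Let $|i-j|\ge2$. Fixing $L_i+L_{i+1}$, $L_j+L_{j+1}$ and the other lines splits $\mathcal H$ into tensor products on which the two projections act in different factors. So these projections commute. Fixing $L_i+L_{i+1}+L_{i+2}$ and the other lines splits an adjacent pair of subspaces into orthogonal copies of the rank three pair.

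By Theorem 6.2 and Lemma 6.1, $H_p(B(R^n);\mathbb Q)=0$ for $p<n$. Proposition 3.1 gives vanishing below degree $2n-3$. The dimension of $\mathrm{PD}(R^n)$ gives vanishing above it.

Now let $R$ have dimension zero. If $k$ is infinite, apply Theorem B. If $|k|=q$ is finite, then $q$ and every $x^q-x$ are nilpotent. So each finitely generated subring is finite. It is also local, having no nontrivial idempotents. Every cycle of $\mathrm{CB}_n(R)$ comes from a cycle over such a subring, and the finite case applies. ∎

## 7. The estimate in rank three

Let $R$ be finite, $M=R^3$, $q=|k|$ and $t=|\mathfrak m|$.

### 7.1 Notation and two lemmas

We regard functions of ordered frames as functions of bases $(v_1,v_2,v_3)$. The substitution $v_j\mapsto v_j+rv_i$ defines a unitary operator $u_{ij}(r)$ on functions of bases. Let $E_{ij}$ be its average over $r\in R$, and $E^{\mathfrak m}_{ij}$ its average over $r\in\mathfrak m$. These are orthogonal projections that preserve functions of frames.

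The operators $u_{12},u_{23},u_{13}$ give an action of the Heisenberg group $U$ over $R$. Let $U(\mathfrak m)$ be the normal subgroup with entries in $\mathfrak m$. The following estimate is of a kind used by Ershov and Jaikin-Zapirain [EJ].

**Lemma 7.1.** *On $\ker E_{13}$ we have $\|E_{12}E_{23}\|\le q^{-1/2}$. On the part of $\ker E_{13}$ orthogonal to the $U(\mathfrak m)$-invariants, we have $\|E_{12}E_{23}\|\le q^{-1}$.*

*Proof.* Restrict to a subspace on which $u_{13}$ acts by a character $\psi\ne1$. Let $J\subseteq\mathfrak m$ be the largest ideal in $\ker\psi$. If $r\in J$, then $u_{23}(r)$ commutes with $E_{12}$. Otherwise the commutator relation gives $E_{12}u_{23}(r)E_{12}=0$. Hence
$$E_{12}E_{23}E_{12}=|R/J|^{-1}E_{12}E_{23}^J,$$
where $E^J_{23}$ is the average over $J$. If $J\ne\mathfrak m$, then $|R/J|\ge q^2$. If $J=\mathfrak m$, then $|R/J|=q$, and the projection $E_{12}E^J_{23}$ has image in the $U(\mathfrak m)$-invariants. ∎

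A *fibre* is a pair $(P,L)$ with $M=P\oplus L$ and $L$ a line. Let $\Gamma(P)$ be the graph whose vertices are the lines of $P$ and whose edges are the frames of $P$. It is complete $(q+1)$-partite. Its parts are the residue classes of lines, each of size $t$. Every unordered frame of $M$ occurs as an edge in exactly three fibres.

The Laplacian of a complete $r$-partite graph with parts of size $t$ has eigenvalue

* $rt$ on functions that are constant on parts and have total sum zero (*old* functions);
* $(r-1)t$ on functions with sum zero on each part (*new* functions).

The group $\mathrm{St}(P)$ consists of the combinations of lines with coefficient sum zero. So $W_{12}$ consists of the functions whose restriction to each fibre is a coboundary $dg(a,b)=g(a)-g(b)$.

An antisymmetric edge function decomposes orthogonally as $f=\Pi f+z$, with $\Pi f=dg$. The Laplacian of $g$ is the divergence $a\mapsto\sum_bf(a,b)$. Norms of edge functions are taken over unoriented edges.

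**Lemma 7.2.** *Let $A$ be a part of $\Gamma(P)$, let $B$ be the set of all other vertices, and let $S\subseteq A$ have size at most $\sigma t$. Let $f=dg+z$ as above, and put $u=f|_{S\times B}$. Let $u^{\rm old}$ and $u^{\rm new}$ be the old and new components of $u$ in the variable $b\in B$. Let $f_{\rm far}$ be the restriction of $f$ to the edges inside $B$. Then*
$$\|z\|^2+\|f_{\rm far}\|^2\ \ge\ \frac{q}{q+2\sigma}\|u^{\rm old}\|^2+\frac{q-1}{q-1+2\sigma}\|u^{\rm new}\|^2 .$$

*Proof.* Decompose $g|_B$ and $z|_{S\times B}$ in the same way. Put $\lambda_{\rm old}=q$ and $\lambda_{\rm new}=q-1$. On the complete $q$-partite graph $B$,
$$\|z_{\rm far}\|^2+\|f_{\rm far}\|^2\ge\tfrac12\|(dg)_{\rm far}\|^2=\sum_{\bullet}\tfrac12\lambda_\bullet t\|g^\bullet\|^2,$$
where $\bullet$ runs over old and new. On $S\times B$ we have $\|u^\bullet\|\le\sqrt{\sigma t}\,\|g^\bullet\|+\|z^\bullet\|$. By Cauchy–Schwarz,
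$$\|u^\bullet\|^2\le(1+2\sigma/\lambda_\bullet)\big(\tfrac12\lambda_\bullet t\|g^\bullet\|^2+\|z^\bullet\|^2\big).$$
Divide by the first factor on the right, and add the two inequalities. ∎

### 7.2 Reduction to an inequality

The group $S_3$ acts on $\mathcal H$ by permuting positions. Let $\mathcal A$ be the space of alternating functions, and let $\alpha$ be the projection onto it. Define $W_{13}$ by symmetry. Let $\Pi_{ij}$ be the projection onto $W_{ij}$, and put
$$\Sigma=\Pi_{12}+\Pi_{13}+\Pi_{23}.$$
This operator preserves $\mathcal A$. It equals $3$ on $\mathcal A_0=W_{12}\cap W_{23}\subseteq\mathcal A$.

Scale the inner product so that, for $f\in\mathcal A$, the norm $\|f\|^2$ is a sum over unordered frames. Then
$$\langle\Sigma f,f\rangle=\sum_{\text{fibres }(P,L)}\|\Pi f(\cdot,\cdot,L)\|^2 .\tag{7.1}$$

**Proposition 7.3.** *Let $\mathcal O=\{f\in\mathcal A: E_{12}E_{13}f=0=E_{13}E_{23}f\}$. Then $\langle\Sigma f,f\rangle\le2\|f\|^2$ for all $f\in\mathcal O$.*

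Since $f$ is alternating, the conditions defining $\mathcal O$ also hold with the indices permuted.

*Proof of Theorem 6.2 from Proposition 7.3.* The orthogonal complement $\mathcal V$ of $\mathcal O$ in $\mathcal A$ is spanned by the functions $\alpha g$, where $g$ is fixed by $E_{12}E_{13}$ or by $E_{13}E_{23}$.

In the first case, $g(a,b,c)$ depends only on $a$ and the images of $b,c$ in $M/a$. We may assume it is antisymmetric in $b,c$. Then
$$f:=3\alpha g=g(a,b,c)+\big(g(b,c,a)-g(c,b,a)\big).$$
The bracket is a coboundary in $(b,c)$, so $(1-\Pi_{23})f=(1-\Pi_{23})g$. The function $\Pi_{23}g$ has the same form as $g$. So we may assume that $\Pi_{23}g=g$ or $\Pi_{23}g=0$. If $\Pi_{23}g=g$, then $f\in\mathcal A_0$. If $\Pi_{23}g=0$, summing over cyclic permutations gives $(3-\Sigma)f=f$.

In the second case $g=g(a,b)$, which we may take antisymmetric. The same argument applies to $f=g(a,b)+(g(b,c)-g(a,c))$, with $\Pi_{12}$ in place of $\Pi_{23}$.

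Thus $\mathcal V$ and $\mathcal O$ are $\Sigma$-invariant, and $\mathcal V\subseteq\mathcal A_0+\ker(\Sigma-2)$. So far we have not used Proposition 7.3. It now gives $\Sigma\le2$ on the orthogonal complement of $\mathcal A_0$ in $\mathcal A$. By symmetry, $\|\Pi_{12}f\|^2\le\frac23\|f\|^2$ there.

Let $x\in W_{12}$ be orthogonal to $\mathcal A_0$. Then $\|\alpha x\|^2=\langle x,\Pi_{12}\alpha x\rangle$, so $\|\alpha x\|^2\le\frac23\|x\|^2$. Let $s$ be the transposition $(13)$. Since $x$ is antisymmetric in positions $1,2$, expanding $\alpha$ gives
$$\langle sx,x\rangle=\tfrac12\big(\|x\|^2-3\|\alpha x\|^2\big).$$
Hence $|\langle sx,x\rangle|\le\frac12\|x\|^2$. The operator $s$ is self-adjoint, preserves $\mathcal A_0$, and maps $W_{12}$ onto $W_{23}$. Therefore $\cos(W_{12},W_{23})\le\frac12$. ∎

We prove Proposition 7.3 by induction on $|R|$.

### 7.3 The case of a field

Here $\Gamma(P)$ is a complete graph, so $\Pi_{ij}=\frac q{q+1}(E_{ij}+E_{ji})$ on $\mathcal A$. Let $f\in\mathcal O$ satisfy $\Sigma f=\nu f$. The six vectors $f_{ij}=E_{ij}f$ have a common norm $\rho$. If $\rho=0$ then $\nu=0$, so assume $\rho>0$. We compute their inner products with $f_{12}$.

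* On each fibre, $f_{12}=g(a)$ and $f_{21}=-g(b)$ with $\sum g=0$. Hence $\langle f_{21},f_{12}\rangle=\rho^2/q$.
* The vectors $f_{13}$ and $f_{32}$ are orthogonal to $f_{12}$, because $f\in\mathcal O$.
* Both $f_{12}$ and $f_{23}$ lie in $\ker E_{13}$. By Lemma 7.1, $|\langle f_{23},f_{12}\rangle|\le\rho^2/\sqrt q$. Permuting the indices gives the same bound for $f_{31}$.

Pairing $\nu f=\frac q{q+1}\sum f_{ij}$ with $f_{12}$ gives
$$\nu\le\frac q{q+1}\Big(1+\frac1q+\frac2{\sqrt q}\Big)=1+\frac{2\sqrt q}{q+1}\le2 .$$

### 7.4 Characters of a congruence subgroup

Suppose $R$ is not a field. Choose a nonzero $\varepsilon\in\mathfrak m$ with $\mathfrak m\varepsilon=0$. The group $1+\varepsilon\operatorname{End}(M)\cong\operatorname{End}(\bar M)$ acts on frames and commutes with all our operators.

Fix a nontrivial additive character $\theta$ of $k$. It suffices to treat those $f\in\mathcal O$ that satisfy
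$$f\big((1+\varepsilon Y)x\big)=\theta(\operatorname{tr}\chi \bar Y)\,f(x)$$
for a fixed $\chi\in\operatorname{End}(\bar M)$. If $\chi=0$, these are the functions of frames over $R/\varepsilon R$, with the same operators, and induction applies. So assume $\chi\ne0$.

For a given basis, write $\chi\bar v_j=\sum_i\chi_{ij}\bar v_i$. The substitution $v_j\mapsto v_j+\varepsilon rv_i$ multiplies $f$ by $\theta(\bar r\chi_{ji})$. This has two consequences.

* The function $f$ is supported on frames where all $\chi_{ii}$ vanish. Call these frames *live*.
* The function $E_{ij}f$ is supported on live frames with $\chi_{ji}=0$.

The *block* of a fibre $(P,L)$ is the compression of $\chi$ to $\bar P$ along $\bar L$. By the second consequence, the divergence of $f$ at a vertex $a$ vanishes unless the block kills $\bar a$.

At a live frame, the block of the pair $\{i,j\}$ is nilpotent if $\chi_{ij}\chi_{ji}=0$, and invertible otherwise. Call a fibre *open* if its block is nilpotent. Let $w(x)\le3$ be the number of open fibres through a live frame $x$. Three observations follow.

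**(a)** A fibre that is not open contributes $0$ to (7.1).

**(b)** An open fibre contributes at most the sum of $|f|^2$ over its edges.

**(c)** Suppose the block is nilpotent and nonzero. Every live edge then meets the part given by its kernel. The divergence is supported on that part and has sum zero. So it is a Laplace eigenfunction with eigenvalue $qt$, which is also the vertex degree. Consequently $\Pi f$ is supported on the edges meeting that part, and
$$\Pi_{ij}f=E_{ij}f\quad\text{at live frames with }\chi_{ji}=0\ne\chi_{ij}.$$

If $w(x)=3$, the directed graph of nonzero entries of $(\chi_{ij})$ has no loops and no $2$-cycles. So either it is a $3$-cycle and $\chi$ is invertible, or the matrix is strictly upper triangular after reordering.

### 7.5 The case where $\chi$ is not nilpotent

A frame with $w=3$ can be ordered so that $\chi_{12},\chi_{23},\chi_{31}$ are its only nonzero entries. Replace $v_2$ by $v_2+rv_1$. If $r\in\mathfrak m$, we still have $w=3$. If $r$ is a unit, the entries $\chi_{13},\chi_{31},\chi_{23},\chi_{32}$ are all nonzero, so $w=1$. The other two fibres behave in the same way.

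Give each live frame with $w>0$ the weight $\omega=2/w$. Over each averaging class just described, the mean of $1/\omega$ is
$$\frac1q\cdot\frac32+\frac{q-1}q\cdot\frac12=\frac{q+2}{2q}\le1 .$$
By (c) and weighted Cauchy–Schwarz, such a fibre contributes at most $\sum\omega|f|^2$ over its live edges. Every other open fibre has $\omega\ge1$ on its live edges, so it satisfies the same bound by (b). Summing gives $\langle\Sigma f,f\rangle\le\sum w\,\omega|f|^2\le2\|f\|^2$.

### 7.6 The case where $\chi$ is nilpotent of rank two

Let $X^+$ be the set of ordered frames in which $\chi$ is strictly upper triangular. There $\chi_{12}\chi_{23}\ne0$. Each frame with $w=3$ has exactly one ordering in $X^+$, and the corresponding set of bases is $U$-stable.

Let $Z$ be multiplication by the indicator function of $\{\chi_{13}=0\}$ on $X^+$. It commutes with $u_{13}$ and with $U(\mathfrak m)$. The substitutions $u_{12}(r)$ and $u_{23}(r)$ change $\chi_{13}$ by nonzero multiples of $\bar r$. Hence $EZE=E/q$ and $\|EZ\|\le q^{-1/2}$ for $E=E_{12}$ and $E=E_{23}$.

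Observation (c) applies to all fibres through $X^+$, except the $\{1,3\}$-fibres with $\chi_{13}=0$. In such a fibre, the edges meeting the part $\bar L_1$ are frames of $X^+$ with $\chi_{13}=0$. Call the other edges *far*. A far edge $\{a,b\}$ has $w=1$: the map $\chi$ sends both $\bar a$ and $\bar b$ onto $\bar L_2$, and $\chi\bar v_2$ has nonzero components along both.

Apply Lemma 7.2 with $S$ the whole part $\bar L_1$. Such a fibre contributes
$$\|u\|^2+\|f_{\rm far}\|^2-\|z\|^2\le2\|f_{\rm far}\|^2+\|E_{13}u\|^2+\tfrac2{q+2}\|u^{\rm old}\|^2+\tfrac2{q+1}\|u^{\rm new}\|^2 .$$
Use (a) and (b) for the fibres that do not meet $X^+$. Every frame with $w\le2$ then receives total weight at most $2$. It remains to prove $\langle\Theta f,f\rangle\le2\|f\|^2$ on $X^+$, where
$$\Theta=E_{12}+E_{23}+E_{13}+Z\Big(\tfrac2{q+2}(E^{\mathfrak m}_{13}-E_{13})+\tfrac2{q+1}(1-E^{\mathfrak m}_{13})\Big).$$

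Write $f|_{X^+}=f_0+f_1+f_2$, where $f_0=E_{13}f$ and $f_1$ is the $U(\mathfrak m)$-invariant part of $f-f_0$. The three projections involved commute with every term of $\Theta$. Since $f\in\mathcal O$, we have $\Theta f_0=f_0$.

On the subspaces containing $f_1$ and $f_2$, we have $\Theta\le E_{12}+E_{23}+\kappa Z$ and $\|E_{12}E_{23}\|\le c$. By Lemma 7.1 we may take
$$(\kappa,c)=\big(\tfrac2{q+2},\,q^{-1/2}\big)\ \text{ for }f_1,\qquad(\kappa,c)=\big(\tfrac2{q+1},\,q^{-1}\big)\ \text{ for }f_2 .$$

Write $E_{12}+E_{23}+\kappa Z=T^*T$ with $T=(E_{12},E_{23},\sqrt\kappa Z)^{\mathsf T}$. The norms of the blocks of $TT^*$ are bounded by the entries of
$$\begin{pmatrix}1&c&s\\c&1&s\\s&s&\kappa\end{pmatrix},\qquad s=\sqrt{\kappa/q}.$$
This matrix has norm at most $2$ provided $(1-c)(2-\kappa)\ge2\kappa/q$.

For $f_2$ this condition reads $q(q-1)\ge2$, which always holds. For $f_1$ it reads $(1-q^{-1/2})\,q(q+1)\ge2$, which holds for $q\ge3$.

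Finally consider $f_1$ when $q=2$. On this subspace, $u_{12}(1)$ and $u_{23}(1)$ are anticommuting unitary involutions, and each exchanges $Z$ with $1-Z$. So
$$E_{12}+E_{23}-1=\tfrac12\big(u_{12}(1)+u_{23}(1)\big)$$
has norm at most $1/\sqrt2$ and is off-diagonal with respect to $Z$. Put $a=\|Zf_1\|$ and $b=\|(1-Z)f_1\|$. Then
$$\langle\Theta f_1,f_1\rangle\le a^2+b^2+\sqrt2\,ab+\tfrac12a^2\le2(a^2+b^2).$$

### 7.7 The case where $\chi$ is nilpotent of rank one

Let $\ell=\operatorname{im}\chi$ and $K=\ker\chi$, so $\ell\subset K$. Write $\chi_{ij}=\xi_i\eta_j$. A frame is live exactly when $\xi$ and $\eta$ have disjoint supports. After reordering, the live frames fall into three classes:

* $Y$: $\ \bar L_1=\ell$ and $\bar L_1+\bar L_2=K$.
* $Y'$: $\ \bar L_1+\bar L_2=K$, and neither $\bar L_1$ nor $\bar L_2$ equals $\ell$.
* $Y''$: $\ \bar L_1=\ell$, and neither $\bar L_2$ nor $\bar L_3$ lies in $K$.

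The fibres with $\bar P=K$ contribute $\|f\|_Y^2+\|f\|_{Y'}^2-\|z'\|^2$ in total, where $z'$ collects their components $z$. The fibres with $\bar L=\ell$ likewise contribute $\|f\|_Y^2+\|f\|_{Y''}^2-\|z''\|^2$. Observation (c) applies to all other fibres through live frames.

Put $u=E_{13}f|_Y$. Adding the contributions gives
$$\langle\Sigma f,f\rangle=2\|f\|^2+\|u\|^2-D'-D'',\tag{7.2}$$
where
$$D'=\|z'\|^2+\|f\|^2_{Y'}-\|E_{13}f\|^2_{Y'}-\|E_{23}f\|^2_{Y'},$$
$$D''=\|z''\|^2+\|f\|^2_{Y''}-\|E_{12}f\|^2_{Y''}-\|E_{13}f\|^2_{Y''}.$$

The projections $E_{12}^{\mathfrak m}$ and $E_{23}^{\mathfrak m}$ commute on the image of $E_{13}$. Write $u=\sum_{i,j\in\{0,1\}}u^{ij}$, where they act on $u^{ij}$ by $i$ and $j$ respectively. We claim that
$$D'\ge\tfrac12\|u^{11}\|^2+\tfrac23\|u^{10}\|^2+\tfrac13\|u^{01}\|^2+\tfrac12\|u^{00}\|^2 .\tag{7.3}$$

Fix $P$ with $\bar P=K$. After a generator of $M/P$ is chosen, the complements $L$ of $P$ form a torsor under $P$. Take the unitary Fourier transform in $L$. This gives an edge function $f_\psi$ on $\Gamma(P)$ for each character $\psi$ of $P$, and it commutes with $\Pi$.

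Let $S_\psi$ be the set of lines of $P$ on which $\psi$ is trivial. Then $E_{13}$ multiplies $f_\psi(a,b)$ by the indicator of $a\in S_\psi$, and $E_{23}$ multiplies it by the indicator of $b\in S_\psi$.

Since $E_{13}E_{23}f=0$, the trivial character does not occur. For $\psi\ne1$, the set $S_\psi$ lies in one part, because two independent lines span $P$. If $S_\psi$ does not meet the part $\ell$, then $u_\psi=0$ and the contribution of $\psi$ to $D'$ is nonnegative.

Otherwise $\psi$ contributes $\|z_\psi\|^2+\|(f_\psi)_{\rm far}\|^2$. Lemma 7.2 applies, with $A$ the part $\ell$, with $S=S_\psi$, and with $u_\psi=f_\psi|_{S_\psi\times B}$. Since $E_{12}u=0$, the old and new components are those with $i=1$ and $i=0$.

To find $\sigma$, choose a basis $v_1,v_2$ of $P$ with $Rv_1\in S_\psi$. Then $S_\psi=\{R(v_1+rv_2):r\in J\}$, where $J\subseteq\mathfrak m$ is the largest ideal with $\psi(Jv_2)=1$.

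* If $J=\mathfrak m$, then $E^{\mathfrak m}_{23}$ fixes $u_\psi$. So $j=1$, and we take $\sigma=1$.
* If $J\ne\mathfrak m$, then $E^{\mathfrak m}_{23}$ kills $u_\psi$. So $j=0$, and we may take $\sigma=1/q$.

The coefficients in Lemma 7.2 for $(i,j)=(1,1),(1,0),(0,1),(0,0)$ are therefore
$$\frac q{q+2},\qquad\frac q{q+2/q},\qquad\frac{q-1}{q+1},\qquad\frac{q-1}{q-1+2/q}.$$
They increase with $q$, and at $q=2$ they equal $\frac12,\frac23,\frac13,\frac12$. Summing over $\psi$ and $P$ proves (7.3).

Now pass to the dual module by $(v_1,v_2,v_3)\mapsto(v_3^*,v_2^*,v_1^*)$. This preserves fibres and their coboundaries, through the graph isomorphism $a\mapsto(a+L)^\perp$. It replaces $\chi$ by $-\chi^{\mathsf T}$ and fixes $E_{13}$. It exchanges $E_{12}$ with $E_{23}$, $E_{12}^{\mathfrak m}$ with $E_{23}^{\mathfrak m}$, and $Y'$ with $Y''$.

So $D''$ satisfies (7.3) with $u^{10}$ and $u^{01}$ exchanged. Adding the two inequalities gives $D'+D''\ge\|u\|^2$. By (7.2), $\langle\Sigma f,f\rangle\le2\|f\|^2$.

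This completes the proof of Proposition 7.3, and hence of Theorem 6.2 and Theorem A. ∎

## 8. The rank of the stable Steinberg module

For a finite local ring put $g_n=|\mathrm{GL}_n(R)|$, $s_n=\operatorname{rank}\mathrm{St}(R^n)$ and $d_n=\operatorname{rank}\widetilde H_{2n-3}(\mathrm{CB}_n(R))$.

**Corollary 8.1.**
$$\sum_{n\ge1}\frac{d_n}{g_n}x^n=-\log\Big(1+\sum_{n\ge1}\frac{s_n}{g_n}(-x)^n\Big).$$

*Proof.* There are $g_n/(g_{n_1}\cdots g_{n_p})$ ordered decompositions of $R^n$ with ranks $n_1,\dots,n_p$. So the Euler characteristics of the complexes $\Phi(\delta_\emptyset)$, divided by $g_n$, have generating function $(1+\sum s_n(-x)^n/g_n)^{-1}$. By Theorem A, $C(R^n)$ has Euler characteristic $d_n$. By (3.1), the same generating function equals $\exp(\sum d_nx^n/g_n)$. ∎

For $R=\mathbb Z/4$ we have $(s_1,s_2,s_3)=(1,5,113)$ and $(g_1,g_2,g_3)=(2,96,86016)$. With Theorem C, this shows that $\mathrm{CB}_3(\mathbb Z/4)$ is homotopy equivalent to a wedge of $1457$ three-spheres.
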